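# THE REALIZATION OF F-ZIPS BY SMOOTH PROJECTIVE VARIETIES

Claude

*Autonomous unpublished manuscript*

The de Rham cohomology of a smooth projective variety $X$ over a perfect field $k$ of characteristic $p$ carries two filtrations, the Hodge filtration and the conjugate filtration. If the Hodge–de Rham spectral sequence degenerates at $E_1$, the Cartier isomorphism identifies their graded pieces. Moonen and Wedhorn [11] call the resulting structure an *F-zip*. They show that over $\bar k$ there are finitely many F-zips with given Hodge numbers, indexed by cosets in a symmetric group. Thus the F-zip $H^n_{\rm dR}(X)$ is a discrete invariant that refines the Hodge numbers of degree $n$.

This leaves the question of which F-zips come from varieties. For $n=1$ the answer is classical. The F-zips in question are the Dieudonné modules of truncated Barsotti–Tate groups of level 1 (Oda [12]), and every finite commutative group scheme is the $\mathrm{Pic}^\tau$ of a variety (Serre [20], Raynaud [17]). For larger $n$ it is not hard to find a given F-zip over $\bar k$ as a direct summand in the cohomology of an abelian variety. The problem is to obtain it as the whole of $H^n_{\rm dR}(X)$.

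To our knowledge, even the numerical part of this problem is open. Over $\mathbb C$ it belongs to the construction problem discussed by Simpson [22]. Schreieder [19] realized all symmetric vectors of Hodge numbers in odd degree, and those in degree $2m$ whose middle term exceeds a bound of order $m^2$. In characteristic $p$ Hodge symmetry fails [20]. Van Dobben de Bruyn [5] determined the universal linear relations between Hodge numbers. He and Paulsen [6] showed that every diamond with $h^{0,0}=1$ that satisfies Serre duality occurs modulo any given integer. These results do not prescribe exact values.

We solve the problem completely in odd degree, and up to one summand of rank 1 in even degree.

**Theorem 1.** — *Let $k$ be a perfect field of characteristic $p$, let $d>n\ge1$, and let $M$ be an F-zip over $k$ with weights in $\{0,\dots,n\}$. There is a smooth projective geometrically connected $k$-variety $X$ of dimension $d$ whose Hodge–de Rham spectral sequence degenerates at $E_1$ and such that, as F-zips,*
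$$H^i_{\rm dR}(X)\cong H^i_{\rm dR}(\mathbb P^d)\quad(i<n),\qquad H^n_{\rm dR}(X)\cong M\oplus H^n_{\rm dR}(\mathbb P^d).$$
*In particular, if $n$ is odd then $H^n_{\rm dR}(X)\cong M$.*

There is no condition on $p$, and $M$ need not be self-dual. By Serre duality the bound $d>n$ cannot be lowered. One might expect the extra summand in even degree to be forced by an ample class, but it is not.

**Theorem 2.** — *Let $k=\bar k$ and $d>n\ge 1$, and let $(h^{a,n-a})_{0\le a\le n}$ be non-negative integers.*

(i) *If $n$ is odd, or if $n=2m$ and $h^{m,m}>0$, they are the Hodge numbers of degree $n$ of a smooth projective $k$-variety of dimension $d$.*

(ii) *For $n=2$, they are the Hodge numbers of such a variety if and only if $h^{1,1}>0$ or $h^{2,0}h^{0,2}>0$.*

So in every positive characteristic there are smooth projective threefolds with $H^1(X,\Omega^1)=0$. In even degree the results fall short of a full classification. We do not determine all realizable F-zips without a summand $H^n_{\rm dR}(\mathbb P^d)$, and for $n\ge4$ we give only a necessary condition on vectors with $h^{m,m}=0$.

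In §1 we decompose an F-zip over a perfect field into cyclic pieces. In §2 we construct a finite group scheme whose classifying stack has $M$ as its first cohomology group in positive degree. In §3 we pass to projective varieties.

## §1. F-zips over a perfect field

Throughout, $k$ is a perfect field of characteristic $p$.

### 1.1. Generalities

**(1.1.1)** An *F-zip* over $k$ is a finite-dimensional vector space $M$ with a descending filtration $C^\bullet$, an ascending filtration $D_\bullet$, and Frobenius-linear bijections $\varphi_i\colon \mathrm{gr}^i_C\to \mathrm{gr}_i^D$. Its *weights* are the $i$ with $\mathrm{gr}^i_C\ne0$. Morphisms are linear maps that preserve both filtrations and commute with the $\varphi_i$. A morphism that is bijective on $\mathrm{gr}_C$ is also bijective on $\mathrm{gr}^D$, hence is an isomorphism. Tensor products are formed with the tensor product filtrations.

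An F-zip with weights in $\{0,1\}$ has an operator $F$ induced by $\varphi_0$ and an operator $V$ induced by $\varphi_1^{-1}$. This identifies such F-zips with the Dieudonné modules of truncated Barsotti–Tate groups of level 1, or BT$_1$ for short. We use contravariant Dieudonné theory, normalized as in [2].

**(1.1.2)** Let $I$ be a finite set with a permutation $\pi$ and a function $w\colon I\to\mathbb Z$. Let $M=\bigoplus_{b\in I}M_b$ be a vector space with a Frobenius-linear bijection $\theta$ such that $\theta M_b=M_{\pi b}$. We obtain an F-zip by setting
$$C^i=\bigoplus_{w(b)\ge i}M_b,\qquad D_i=\bigoplus_{w(b)\le i}M_{\pi b},$$
with $\varphi_i$ induced by $\theta$.

We call it *standard* if $M_b=ke_b$ and $\theta e_b=e_{\pi b}$ for all $b$. We call it *cyclic*, with *word* $w$, if $I=\mathbb Z/r$ and $\pi s=s+1$. The classification theorem of Moonen and Wedhorn [11] shows that over an algebraically closed field every F-zip is isomorphic to a standard one.

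### 1.2. Decomposition into cyclic F-zips

**(1.2.1) Proposition.** — *Every F-zip over $k$ is a direct sum of cyclic ones.*

For weights in $\{0,1\}$ this goes back to Kraft [8]. The proof uses the description of automorphisms by tracks, given for BT$_1$ by Moonen [10]. For the structure of these groups in general see also Pink, Wedhorn and Ziegler [14].

*Proof.* Our F-zip $M$ is a form of a standard F-zip $M^0$ over $\mathbb F_p$, with data $(I,\pi,w)$. A linear map $e_c\mapsto\sum_b x_{bc}e_b$ is an endomorphism of $M^0_{\bar k}$ if and only if
$$x_{bc}=0\ \text{ if } w(b)<w(c),\qquad x_{\pi b,\pi c}=0\ \text{ if } w(b)>w(c),\qquad x_{\pi b,\pi c}=x_{bc}^p\ \text{ if } w(b)=w(c).$$
Each condition involves a single orbit of $\pi\times\pi$.

Put $\omega(b)=(w(b),w(\pi b),w(\pi^2b),\dots)$, and group the basis vectors into blocks according to the value of $\omega$. If $\omega(b)<\omega(c)$ lexicographically, then following the pair $(b,c)$ to the first difference gives $x_{bc}=0$. So endomorphisms are block triangular.

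The relation $\omega(b)=\omega(c)$ is invariant under $\pi\times\pi$. Hence the block diagonal part of an endomorphism is again an endomorphism, and it commutes with $\theta$. It follows that
$$\mathrm{Aut}(M^0_{\bar k})=U\rtimes\Pi,$$
where $\Pi$ is the finite group of block diagonal automorphisms and $U$ consists of the endomorphisms whose diagonal blocks are the identity.

Consider an orbit on which $\omega(b)\neq\omega(c)$, and cut it after every pair with $w(b)\ne w(c)$. The resulting segments are the *tracks*. Along a track the coefficients are $x,x^p,\dots,x^{p^t}$. The element $x$ is arbitrary if the last pair of the track has $w(b)>w(c)$ and the pair preceding the track has $w(b)<w(c)$. Otherwise $x=0$.

Thus $U$ is the group of $\bar k$-points of a unipotent $\mathbb F_p$-subgroup of $\mathrm{GL}(M^0)$ whose underlying variety is an affine space. In particular this group is smooth and connected.

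Let $z$ be a Galois cocycle defining $M$, and let $\bar z$ be its image in $\Pi$. A smooth connected unipotent group over a perfect field has trivial $H^1$ ([21], III.2.1). Applying this to the twist of $U$ by $\bar z$, we find that $z$ is cohomologous to $\bar z$.

The Galois action twisted by $\bar z$ preserves each block and commutes with $\theta$. So $M$ is of the form (1.1.2), with index set $\omega(I)$ permuted by the shift. It remains to split this set into orbits. ∎

### 1.3. Cohomology of quotient stacks

**(1.3.1)** We use stacks $\mathcal Y=[B/\mathcal G]$, where $\mathcal G$ is a finite $k$-group scheme acting on a smooth projective variety $B$. These are smooth algebraic stacks. Their Hodge and de Rham cohomology, with the two spectral sequences and the Cartier isomorphism, are defined by smooth descent. One has
$$H^{a,b}(\mathcal Y)=H^b(\mathcal Y,\wedge^aL_{\mathcal Y}),$$
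where $L_{\mathcal Y}$ is the cotangent complex over $k$. See [1] and [23].

Call $\mathcal Y$ *degenerate* if its Hodge groups are finite-dimensional and its Hodge–de Rham spectral sequence degenerates at $E_1$. The conjugate spectral sequence then degenerates for dimension reasons. So each $H^i_{\rm dR}(\mathcal Y)$ is an F-zip, functorially in $\mathcal Y$.

**(1.3.2)** A product of degenerate stacks is degenerate. Its Künneth isomorphism is an isomorphism of F-zips, since both filtrations and the Cartier isomorphism are multiplicative.

Let $\mathcal Y'\to\mathcal Y$ be a torsor under a finite étale group scheme $\Gamma$ of order prime to $p$. The cohomology groups and spectral sequences of $\mathcal Y$ are the $\Gamma$-invariants of those of $\mathcal Y'$. Hence if $\mathcal Y'$ is degenerate, so is $\mathcal Y$, and $H^i_{\rm dR}(\mathcal Y)=H^i_{\rm dR}(\mathcal Y')^\Gamma$ as F-zips.

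## §2. Classifying stacks with prescribed cohomology

### 2.1. The result for stacks

**(2.1.1) Theorem.** — *Let $n\ge1$ and let $M$ be an F-zip over $k$ with weights in $\{0,\dots,n\}$. There is a finite $k$-group scheme $\mathcal G_M$ such that $B\mathcal G_M$ is degenerate and*
$$H^i_{\rm dR}(B\mathcal G_M)=0\quad(0<i<n),\qquad H^n_{\rm dR}(B\mathcal G_M)\cong M.$$

The group $\mathcal G_M$ will be a semi-direct product of a BT$_1$ and an étale group scheme of order prime to $p$.

### 2.2. The classifying stack of a BT₁

Computations of the following kind appear in [1], and for crystalline cohomology in Mondal [9]. We prove the version that we need.

**(2.2.1) Lemma.** — *Let $G$ be a BT$_1$ over $k$ and put $N=H^1_{\rm dR}(BG)$.*

(i) *The stack $BG$ is degenerate.*

(ii) *Under the identification of (1.1.1), the F-zip $N$ is the Dieudonné module $\mathbb D(G)$, functorially in $G$ and $k$.*

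(iii) *If a finite group acts on $G$, then $H^i_{\rm dR}(BG)$ has a stable filtration with graded pieces $\wedge^aN\otimes \mathrm{Sym}^bN$, where $a+2b=i$.*

*Proof.* Embed $G$ in an abelian variety $A$ ([2], 3.1.1) and put $A'=A/G$. In case (iii) we make the embedding equivariant by passing to a product of copies of $A$ indexed by the group.

We have $BG=[A'/A]$. For either Hodge or de Rham cohomology, graded by total degree, there is therefore a multiplicative spectral sequence
$$E_1^{s,t}=H^t(A'\times A^s)\ \Longrightarrow\ H^{s+t}(BG).$$
In both theories the cohomology of an abelian variety is the exterior algebra on $H^1$, and the elements of $H^1$ are primitive. So $E_1$ is the cobar complex of $\wedge H^1(A)$ with coefficients in $\wedge H^1(A')$.

Let $K$, $J$ and $Q$ be the kernel, image and cokernel of $H^1(A')\to H^1(A)$. Choose splittings $H^1(A')=K\oplus J$ and $H^1(A)=J\oplus Q$. By the Eilenberg–Zilber theorem the cohomology of $E_1$ is a tensor product of three factors:

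- the algebra $\wedge K$;
- the cobar cohomology of $\wedge J$ with coefficients in itself, which is $k$;
- the cobar cohomology of $\wedge Q$ with coefficients in $k$, which is $\mathrm{Sym}\,Q$.

Thus $E_2=\wedge K\otimes\mathrm{Sym}\,Q$, with $K=E_2^{0,1}$ and $Q=E_2^{1,1}$. As $E_2^{s,0}=0$ for $s>0$, all further differentials vanish on these generators. So $E_2=E_\infty$.

For de Rham cohomology, apply the snake lemma for multiplication by $p$ to
$$0\to H^1_{\rm cris}(A')\to H^1_{\rm cris}(A)\to\mathbb D(G)\to0.$$
Since $p$ kills $G$, this gives natural isomorphisms $K\cong\mathbb D(G)\cong Q$, compatible with $F$ and $V$. This proves (iii).

For Hodge cohomology, the map on $H^0(\Omega^1)$ has cokernel $\omega_G$, and the map on $H^1(\mathcal O)$ has kernel $\mathrm{Lie}(G^D)$. Each is a map between spaces of equal dimension. Hence
$$\dim K=\dim Q=\dim\omega_G+\dim\mathrm{Lie}(G^D)=\dim\mathbb D(G),$$
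where the last equality holds because $G$ is a BT$_1$ (see [7]). The Hodge and de Rham cohomology of $BG$ therefore have the same dimension in every degree, which proves (i).

Finally, $H^1_{\rm dR}(BG)\to H^1_{\rm dR}(A')$ is an injective morphism of F-zips with image $K$, so it commutes with $F$ and $V$. On the target these operators are the crystalline ones modulo $p$ ([12], [2]). This gives the isomorphism in (ii). It is functorial because any two embeddings can be compared through their product. ∎

### 2.3. Proof of Theorem (2.1.1)

**(2.3.1)** If the theorem holds for $M'$ and $M''$, then by the Künneth formula $\mathcal G_{M'}\times\mathcal G_{M''}$ works for $M'\oplus M''$. By (1.2.1) we may therefore assume that $M=\bigoplus_{s\in\mathbb Z/r}M_s$ is cyclic, with word $w\colon\mathbb Z/r\to\{0,\dots,n\}$.

**(2.3.2)** For $1\le j\le n$ put $w_j(s)=1$ if $w(s)\ge j$, and $w_j(s)=0$ otherwise. Then $w=w_1+\dots+w_n$. Let $N_1$ be the cyclic F-zip with the same spaces $M_s$ and the same $\theta$ as $M$, but with word $w_1$. For $j\ge2$ let $N_j$ be the standard cyclic F-zip with word $w_j$. Let $G_j$ be the BT$_1$ with Dieudonné module $N_j$. Over $\bar k$ these are products of the vector space schemes of Raynaud [16].

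Put $q=p^r$. Let $t\in\mu_{q-1}(\bar k)$ act on the $s$-th summand of $N_j\otimes\bar k$ by $t^{p^s}$. This action commutes with $\theta$ and is Galois-equivariant. It therefore defines an action of the étale group scheme $\mu_{q-1}$ on $G_j$.

Let $\Delta$ be the kernel of the product map $\mu_{q-1}^n\to\mu_{q-1}$. A character $(\chi_1,\dots,\chi_n)$ of $\mu_{q-1}^n$ is trivial on $\Delta$ if and only if all $\chi_j$ are equal. The characters $t\mapsto t^{p^s}$, for $s\in\mathbb Z/r$, are distinct. Consequently
$$(N_1\otimes\dots\otimes N_n)^\Delta=\bigoplus_s N_{1,s}\otimes\dots\otimes N_{n,s}\cong M.\tag{2.3.2.1}$$
This is an isomorphism of F-zips, because the $s$-th summand has weight $\sum_j w_j(s)=w(s)$ and the maps $\theta$ agree.

**(2.3.3)** The invariants of $\Delta$ in the cohomology of $B(G_1\times\dots\times G_n)$ may contain other classes of degree at most $n$. A second group will remove them.

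Choose an integer $e>n$ prime to $p$. Put $\mathbb F=\mathbb F_{p^e}$ and
$$H_j=G_j\otimes_{\mathbb F_p}\mathbb F,\qquad H=H_1\times\dots\times H_n,\qquad T=\Big\{(t_j)\in(\mathbb F^\times)^n\ \Big|\ \prod_j t_j=1\Big\}.$$
The group $T$ acts on $H$ through the factors $\mathbb F$. So does $\mathbb Z/e=\mathrm{Gal}(\mathbb F/\mathbb F_p)$, acting on all factors at once. Both actions commute with that of $\Delta$. Define
$$\Gamma=\Delta\times(T\rtimes\mathbb Z/e),\qquad \mathcal G_M=H\rtimes\Gamma.$$
The order of $\Gamma$ is prime to $p$. By (2.2.1) and (1.3.2), the stack $B\mathcal G_M$ is degenerate and its cohomology is $H^*_{\rm dR}(BH)^\Gamma$.

**(2.3.4) Lemma.** — *For $0<i\le n$ the group $\mathbb F^\times$ has no non-zero invariants in $H^i_{\rm dR}(BH_j)$.*

*Proof.* We have $H^1_{\rm dR}(BH_j)=N_j\otimes_{\mathbb F_p}\mathbb F^\vee$, where $\mathbb F^\vee$ is the $\mathbb F_p$-linear dual of $\mathbb F$. The characters that occur in it are of the form $t\mapsto t^{p^s}$. By (2.2.1)(iii), every character in degree $i$ is $t\mapsto t^\nu$, where $\nu$ is a sum of at least one and at most $i$ powers of $p$.

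Work modulo $p^e-1$. Read the exponents modulo $e$, and repeatedly replace $p$ equal terms $p^s$ by one term $p^{s+1}$. This gives
$$\nu\equiv\sum_{s=0}^{e-1}c_sp^s,\qquad 0\le c_s<p,\qquad 1\le\sum_s c_s\le i<e.$$
Some $c_s$ is zero and some is not, so $0<\sum_s c_sp^s<p^e-1$. The character is therefore non-trivial. ∎

**(2.3.5)** Consider a Künneth component $\bigotimes_jH^{i_j}_{\rm dR}(BH_j)$ with $0<\sum_j i_j\le n$, and suppose that it has non-zero $T$-invariants. Then a single character $\chi$ of $\mathbb F^\times$ occurs in all $n$ factors. Some $i_j$ is positive, so $\chi\ne1$ by (2.3.4). Hence every $i_j$ is positive, which forces $i_1=\dots=i_n=1$.

So $H^i_{\rm dR}(BH)^T=0$ for $0<i<n$, and
$$H^n_{\rm dR}(BH)^T=(N_1\otimes\dots\otimes N_n)\otimes_{\mathbb F_p}\big((\mathbb F^\vee)^{\otimes n}\big)^T.$$
The last factor is the space of $T$-invariant $n$-linear forms on $\mathbb F$. After extension of scalars to $\overline{\mathbb F}_p$ it has the basis $(x_1\cdots x_n)^{p^s}$, $s\in\mathbb Z/e$, which $\mathbb Z/e$ permutes simply transitively. Its $\mathbb Z/e$-invariants are thus the line spanned by $\mathrm{Tr}(x_1\cdots x_n)$.

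Taking invariants under $\Delta$ and using (2.3.2.1), we obtain $H^n_{\rm dR}(B\mathcal G_M)\cong M$. This proves Theorem (2.1.1). ∎

## §3. Application to projective varieties

### 3.1. Complete intersections in a cone

The classical way to approximate $B\mathcal G$ is to divide a complete intersection in projective space by a free action of $\mathcal G$. It is due to Godeaux, Serre [20] and Raynaud [17]. The Lefschetz theorem for the Hodge cohomology of such quotients is due to Antieau, Bhatt and Mathew [1]. That construction always contributes a class in $H^{1,1}$. To be able to avoid this class, we carry it out in a cone over a given variety.

**(3.1.1) Proposition.** — *Let a finite $k$-group scheme $\mathcal G$ act on a smooth projective geometrically connected variety $B$ of dimension $g$. Let $\mathcal L$ be a very ample $\mathcal G$-linearized line bundle such that*
$$H^i(B,\Omega^a_B\otimes \mathcal L^{-t})=0\qquad\text{for all } i<g,\ a\ge0,\ t>0.\tag{3.1.1.1}$$
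*Assume that $\mathcal B=[B/\mathcal G]$ is degenerate, and let $1\le d\le g$. Then there are a degenerate smooth projective geometrically connected variety $X$ of dimension $d$ and a morphism $X\to\mathcal B$ that induces isomorphisms of F-zips $H^i_{\rm dR}(\mathcal B)\cong H^i_{\rm dR}(X)$ for $i<d$.*

The proof occupies (3.1.2)–(3.1.4).

**(3.1.2)** Let $W$ be a faithful representation of $\mathcal G$, and put $R=(W\oplus k)^{\oplus u}$. The group $\mathcal G\times\mathbb G_m$ acts freely on the open set of $u$-tuples that span $W\oplus k$. For large $u$ the complement of this set has codimension greater than $d$. Fix such a $u$ and put $v=\dim R$.

Consider the ring
$$S=\Big(\bigoplus_{t\ge0}H^0(B,\mathcal L^t)\Big)\otimes\mathrm{Sym}\,R^\vee,$$
graded by total degree. The cone $Z=\mathrm{Proj}\,S$ has dimension $g+v$. It is the union of its vertex $\mathrm{Proj}\,\mathrm{Sym}\,R^\vee$, of dimension $v-1$, and the total space of the vector bundle $R\otimes\mathcal L$ over $B$.

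Let $Z^\circ$ be the locus of spanning tuples in this bundle. It is smooth, $\mathcal G$ acts freely on it, and its complement in $Z$ has codimension greater than $d$. The map from $Z$ to $Y=\mathrm{Proj}\,S^{\mathcal G}$ is finite. The open subscheme $Y^\circ=Z^\circ/\mathcal G$ is regular by faithfully flat descent, hence smooth.

Embed $Y$ in projective space by a Veronese subring of $S^{\mathcal G}$, and cut it successively by $c=g+v-d$ hypersurfaces. At each step we require two things:

- the intersection inside $Y^\circ$ is smooth of the expected dimension;
- the hypersurface contains no irreducible component of what remains of $Y\setminus Y^\circ$, or of what remains of the image of the vertex.

If $k$ is infinite this is possible by Bertini's theorem. If $k$ is finite we use Poonen's theorem [15], which gives smooth hypersurface sections of a smooth quasi-projective scheme that avoid finitely many prescribed closed points.

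We obtain homogeneous invariants $f_1,\dots,f_c$ whose zero scheme $X\subset Y$ is smooth, projective, of dimension $d$, and contained in $Y^\circ$. Moreover $f_1,\dots,f_v$ have no common zero on the vertex. The zero scheme $\tilde X\subset Z$ of the $f_i$ is a $\mathcal G$-torsor over $X$. The projection $\rho\colon\tilde X\to B$ is equivariant, so it descends to a morphism $\bar\rho\colon X\to\mathcal B$.

**(3.1.3)** We say that a complex is *built from* certain objects if it is a finite successive extension of them.

Let $Z'\subset Z$ be the zero scheme of $f_1,\dots,f_v$. It lies in the vector bundle, whose algebra of functions is $\mathrm{Sym}(R^\vee\otimes\mathcal L^{-1})$. Viewed as polynomials along the fibres, these $f_i$ have leading forms $\bar f_i\in\mathrm{Sym}\,R^\vee$, namely their restrictions to the vertex. The $\bar f_i$ have no common zero, so they form a regular sequence. The filtration by polynomial degree on the direct image of $\mathcal O_{Z'}$ on $B$ therefore has graded pieces
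$$\mathcal L^{-t}\otimes_k\big(\mathrm{Sym}\,R^\vee/(\bar f_1,\dots,\bar f_v)\big)_t.$$
Only finitely many of these are non-zero, and the piece with $t=0$ is $\mathcal O_B$.

The remaining $g-d$ equations give a Koszul resolution of $\mathcal O_{\tilde X}$ on $Z'$. It follows that the cone of $\mathcal O_B\to\rho_*\mathcal O_{\tilde X}$ is built from objects $\mathcal L^{-t}[s]$ with $t>0$ and $0\le s\le g-d$.

The complex $L_{\tilde X/B}$ is
$$\bigoplus_i\rho^*\mathcal L^{-\deg f_i}\longrightarrow R^\vee\otimes\rho^*\mathcal L^{-1},$$
in degrees $-1$ and $0$. So for $b>0$ its derived exterior power $\wedge^b$ is built from objects $\rho^*\mathcal L^{-t}[s]$ with $t>0$ and $0\le s\le b$.

The pull-back of $L_{\mathcal B}$ to $B$ is an extension of $\Omega_B^1$ by the pull-back of $L_{B\mathcal G}$, which is a constant complex in degrees $0$ and $1$. So its exterior powers are built from objects $\Omega^{a'}_B[s]$ with $s\le0$.

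Now fix $a\ge0$, and let $P$ be the cone of
$$\wedge^aL_{\mathcal B}\longrightarrow R\bar\rho_*\Omega^a_X.$$
In the derived category, $\Omega^a_X$ has a filtration with graded pieces $\bar\rho^*\wedge^{a-b}L_{\mathcal B}\otimes\wedge^bL_{X/\mathcal B}$, for $0\le b\le a$. By the preceding three paragraphs and the projection formula, the pull-back of $P$ to $B$ is built from objects
$$\Omega^{a'}_B\otimes\mathcal L^{-t}[s],\qquad t>0,\quad s\le g-d+a.$$
By (3.1.1.1) its cohomology on $B$ lies in degrees at least $d-a$. By flat base change, the derived direct image of $P$ on $B\mathcal G$ lies in the same range of degrees, and hence so does $R\Gamma(\mathcal B,P)$.

We conclude that $H^{a,b}(\mathcal B)\to H^{a,b}(X)$ is bijective for $a+b<d$ and injective for $a+b=d$. In particular $H^0(X,\mathcal O_X)=k$, so $X$ is geometrically connected.

**(3.1.4)** Comparing the Hodge–de Rham spectral sequences, we find that $H^i_{\rm dR}(\mathcal B)\to H^i_{\rm dR}(X)$ is bijective for $i<d$. Since $\mathcal B$ is degenerate, the equality
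$$\dim H^i_{\rm dR}(X)=\sum_{a+b=i}h^{a,b}(X)$$
holds for $i<d$. By Poincaré and Serre duality it holds for $i>d$. The alternating sums of the two sides agree, so it also holds for $i=d$.

Thus $X$ is degenerate. For $i<d$ the map on $H^i_{\rm dR}$ is a morphism of F-zips that is bijective on $\mathrm{gr}_C$, hence an isomorphism. This proves (3.1.1). ∎

**(3.1.5) Proof of Theorem 1.** Let $\mathcal G_M$ act trivially on $B=\mathbb P^d$, and take $\mathcal L=\mathcal O(1)$. Condition (3.1.1.1) holds by Bott's formula. The stack $\mathcal B=\mathbb P^d\times B\mathcal G_M$ is degenerate. By (2.1.1) and the Künneth formula it has the required F-zips in degrees at most $n$. Since $n<d$, Proposition (3.1.1) gives the theorem. ∎

Part (i) of Theorem 2 follows on taking for $M$ a direct sum of F-zips of rank 1 with suitable weights.

### 3.2. Vanishing of the middle Hodge number

From now on $k$ is algebraically closed.

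**(3.2.1) Lemma.** — *Let $X$ be a smooth projective variety of dimension $d\ge m$. Then $h^{a,2m-a}(X)\ne0$ for some $a\le m$, and also for some $a\ge m$.*

*Proof.* For every smooth proper variety, the Newton polygon of $H^i_{\rm cris}$ modulo torsion lies on or above the polygon defined by the Hodge numbers of degree $i$ (Mazur and Ogus; [3], Theorem 8.39). The $m$-th power of an ample class shows that the slope $m$ occurs in degree $2m$. This gives the first assertion. The second follows from the first, applied in degree $2(d-m)$, by Serre duality. ∎

**(3.2.2)** Let $S_{0,2}$ be the standard cyclic F-zip with word $(0,2)$. Of the two F-zips with Hodge numbers $(1,0,1)$, it is the one with $C^2=D_0$.

**Lemma.** — *There are abelian varieties $A$ of arbitrarily large dimension, with an action of a finite group $\Lambda$ of order prime to $p$, such that*
$$H^1_{\rm dR}(A)^\Lambda=0,\qquad H^2_{\rm dR}(A)^\Lambda\cong S_{0,2}.$$

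The proof uses an action of a CM field whose Lie type is not a CM type. Such actions are studied by Chai, Conrad and Oort [4], and Petrov [13] used related actions to violate Hodge symmetry for rigid varieties.

*Proof.* Choose a prime $\ell\equiv5\pmod 8$, different from $p$, modulo which $p$ is not a square. For $p=2$ the last condition is automatic. For odd $p$ it says that $\ell$ is not a square modulo $p$, and it implies $p\nmid\ell-1$. By Dirichlet's theorem $\ell$ can be arbitrarily large.

Let $\Sigma\subset(\mathbb Z/\ell)^\times$ be the group of fourth powers. Its order is odd and prime to $p$. The element $-1$ is a square but does not lie in $\Sigma$. So $K=\mathbb Q(\zeta_\ell)^\Sigma$ is a cyclic quartic CM field in which $p$ is inert.

The field $K$ splits the quaternion algebra ramified at $p$ and $\infty$. It therefore embeds in $\mathrm{End}^0(E^2)$, where $E$ is a supersingular elliptic curve. Under $K$, the isocrystal of $E^2$ is a sum of four lines indexed by $s\in\mathbb Z/4$. They are permuted cyclically by $F$, and $F^4$ has valuation 2 on each.

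We can thus choose lattices $P_s$ in these lines such that
$$FP_s=pP_{s+1}\quad(s\text{ even}),\qquad FP_s=P_{s+1}\quad(s\text{ odd}).$$
Their sum is stable under $F$, $V$ and $O_K$. Choosing $O_K$-stable lattices at the other primes as well, we obtain an abelian surface $A_0$, isogenous to $E^2$, on which $O_K$ acts. The four eigenlines of $H^1_{\rm dR}(A_0)$ have weights $1,0,1,0$.

Put $A=A_0\otimes_{O_K}\mathbb Z[\zeta_\ell]$, which has dimension $(\ell-1)/2$. The group $\Lambda=\mu_\ell\rtimes\Sigma$ acts on it through the second factor. Under $\mu_\ell$ we have a decomposition into eigenlines
$$H^1_{\rm dR}(A)=\bigoplus_{j\in(\mathbb Z/\ell)^\times}E_j,$$
so there are no invariants in degree 1. With suitable labels, $E_j$ has weight 1 if $j$ is a square and weight 0 otherwise.

The $\mu_\ell$-invariants in $H^2_{\rm dR}(A)=\wedge^2H^1_{\rm dR}(A)$ are the sum of the lines $E_j\wedge E_{-j}$. As $-1$ is a square, each of these has weight 2 or 0. The group $\Sigma$ permutes them freely with two orbits, one of each weight. So $H^2_{\rm dR}(A)^\Lambda$ has Hodge numbers $(1,0,1)$.

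Frobenius maps $E_j$ into $E_{pj}$, and $p$ is not a square modulo $\ell$. On the invariants, the image $D_0$ of Frobenius is therefore the line $C^2$. ∎

**(3.2.3) Corollary.** — *Let $M$ be an F-zip with weights in $\{0,1,2\}$ and let $d\ge3$. There is a degenerate smooth projective variety $X$ of dimension $d$ with $H^1_{\rm dR}(X)=0$ and $H^2_{\rm dR}(X)\cong M\oplus S_{0,2}$.*

*Proof.* Take $A$ and $\Lambda$ as in (3.2.2) with $\dim A\ge d$, and take $\mathcal G_M$ as in (2.1.1) with $n=2$. Let $\mathcal G=\Lambda\times\mathcal G_M$ act on $A$ through $\Lambda$. Let $\mathcal L$ be the tensor product of the $\Lambda$-translates of a very ample line bundle, with its natural linearization.

The bundles $\Omega^a_A$ are trivial, and the inverse of an ample line bundle on $A$ has cohomology only in the top degree ([18], §16). So (3.1.1.1) holds. The stack $[A/\mathcal G]=[A/\Lambda]\times B\mathcal G_M$ is degenerate and has the required cohomology in degrees 1 and 2. Now apply (3.1.1). ∎

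**(3.2.4) Proof of Theorem 2(ii).** The condition is necessary by (3.2.1). If $h^{1,1}>0$ we apply part (i). If $h^{2,0}h^{0,2}>0$ we apply (3.2.3) to an F-zip $M$ with Hodge numbers $(h^{2,0}-1,\,h^{1,1},\,h^{0,2}-1)$. ∎

### 3.3. Two examples

**(3.3.1)** Take $n=3$ and let $M$ have rank 1 and weight 1. In (2.3.2) we get $G_1=\mu_p$ and $G_2=G_3=\mathbb Z/p$. Theorem 1 gives a fourfold, which can be defined over $\mathbb F_p$, with
$$(h^{3,0},h^{2,1},h^{1,2},h^{0,3})=(0,0,1,0).$$
Its Hodge–de Rham spectral sequence degenerates, and its Hodge numbers in lower degrees are those of $\mathbb P^4$.

**(3.3.2)** Take $M=0$ and $d=3$ in (3.2.3). We get a smooth projective threefold with $h^{2,0}=h^{0,2}=1$ and $h^{1,1}=0$. Every line bundle on it, ample or not, has zero first Chern class in Hodge cohomology. Pulling back to the normalization of a curve, we see that every line bundle has degree divisible by $p$ on every curve in the threefold.
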